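# Superfluid density and Berezinskii-Kosterlitz-Thouless temperature of a two-dimensional Fermi gas beyond the Gor'kov–Melik-Barkhudarov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the superfluid transition of an attractive two-dimensional Fermi gas to one order beyond the theory of Gor'kov and Melik-Barkhudarov, evaluating all the required two-loop integrals in closed form. At this order, the Berezinskii-Kosterlitz-Thouless temperature and the zero-temperature gap are both enhanced by the factor $\exp[(4\ln2-\tfrac52)/\ln(k_Fa_{2D})]$. We also obtain the critical chemical potential, the pair-breaking critical velocity and, through the third-order effective mass, the superfluid density. The coefficients are exact and provide benchmarks for theories of the BCS side of the crossover.

---

A two-dimensional (2D) fluid loses its superfluidity when vortex pairs unbind at the Berezinskii-Kosterlitz-Thouless (BKT) transition [1]. The jump of the superfluid density at that point is universal, but the transition temperature $T_c$ must be derived from the microscopic interaction. Ultracold fermions are well suited to testing such a derivation, and both phase coherence and frictionless flow have been observed in 2D Fermi gases [2,3].

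For zero-range attraction, $T_c/T_F$ depends only on $\eta=\ln(k_Fa_{2D})=\frac12\ln(2\varepsilon_F/\varepsilon_B)$, where $\varepsilon_B$ is the two-body binding energy. Mulkerin *et al.* [4] computed $T_c$, the critical chemical potential and the superfluid density across the BEC-BCS crossover in a Gaussian pair fluctuation (GPF) theory. The bound $T_c\le T_F/8$ [5] and quantum Monte Carlo (QMC) results for the transition [6] and the gap [7] have appeared since. Both GPF and QMC have limitations on the BCS side. The GPF gap obeys the mean-field equation, which omits screening by the medium, while simulations must accommodate an exponentially large pair size.

The best controlled result in this regime is that of Petrov, Baranov and Shlyapnikov [8]. They showed that the screening effect of Gor'kov and Melik-Barkhudarov (GMB) [9] divides the mean-field $T_c$ by $e$. Later work in 2D reproduced this factor and left the relative correction of order $1/\eta$ undetermined [10]. In three dimensions, the corresponding term was found numerically by Beane, Capatti and Farrell [11], and was recently corrected and put in closed form by Beane, Farrell and Shotwell [12]. To our knowledge, the 2D coefficient has not been calculated.

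In this Letter we determine it. Our main result is

$$
k_BT_c=\frac{e^{\gamma-1}}{\pi}\sqrt{2\varepsilon_F\varepsilon_B}\;\exp\!\left[\frac{\kappa}{\eta}+O(\eta^{-2})\right],\qquad 
\kappa=4\ln2-\frac52\simeq0.2726, \tag{1}
$$

where $\gamma$ is Euler's constant. We count Cooper logarithms as in Refs. [11,12]. The third-order diagrams are those studied for $p$-wave pairing in the repulsive gas [13]. The derivation is order-by-order perturbation theory within the standard Fermi-liquid description of the Cooper instability, and makes no claim about convergence of the series.

*The pairing condition to third order.* — We start from

$$
\mathcal H=\sum_\sigma\bar\psi_\sigma\Big(-\frac{\hbar^2\nabla^2}{2M}-\mu\Big)\psi_\sigma+U\bar\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow\psi_\uparrow ,\qquad U<0, \tag{2}
$$

and set $\hbar=k_B=M=k_F=1$. Then $\varepsilon_F=1/2$, and the density of states per spin is $N_0=1/2\pi$. All vertices are multiplied by $N_0$. With a momentum cutoff $\Lambda$, the bare coupling $u=N_0U$ satisfies

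$$
\frac1u+\lambda=\frac1g,\qquad \lambda\equiv\ln\Lambda,\qquad g\equiv-\frac1\eta . \tag{3}
$$

We expand about the exact Fermi surface, which is fixed by the density, so constant self-energies are absorbed in $\mu$.

Let $p=(\omega,\mathbf p)$, $\xi_{\mathbf p}=(\mathbf p^2-1)/2$, $G(p)=1/(i\omega-\xi_{\mathbf p})$ and $\int_p=N_0^{-1}\int d\omega\,d^2p/(2\pi)^3$. Integrals that converge only conditionally in the ultraviolet are taken over frequency first. The two bubbles are

$$
\chi(q)=-\int_pG(p)G(p+q),\qquad C(q)=\int_pG(p)G(q-p)\equiv\lambda+c(q). \tag{4}
$$

At zero frequency and $0<|\mathbf q|<2$, they reduce to $\chi=1$ and $c=\ln(2/|\mathbf q|)$.

The vertex for $p_1{\uparrow},p_2{\downarrow}\to p_3{\uparrow},p_4{\downarrow}$ is

$$
\Gamma=u+u^2\big[\chi(p_1-p_4)-C(p_1+p_2)\big]+u^3\big[\Gamma_{pp}+\Gamma_x+\Gamma_d\big]+O(u^4). \tag{5}
$$

The particle-particle, crossed and direct terms, derived in the Supplemental Material, are

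$$
\begin{aligned}
\Gamma_{pp}&=C(q)^2-\int_pG(p)G(q-p)\,[\chi(p-p_1)+\chi(p-p_3)], && q=p_1+p_2,\\
\Gamma_x&=\chi(q)^2+\int_pG(p)G(p+q)\,[C(p+p_1)+C(p+q+p_2)], && q=p_1-p_4,\\
\Gamma_d&=\chi(q)^2+\int_pG(p)G(p+q)\,[\chi(p-p_3)+\chi(p+q-p_4)], && q=p_1-p_3 .
\end{aligned} \tag{6}
$$

For the process $(k,-k)\to(k',-k')$, the part irreducible in the Cooper channel is $u+W$, with $W=u^2\chi(k+k')+u^3(\Gamma_x+\Gamma_d)+O(u^4)$.

Let $K(p)=\mathcal G(p)\mathcal G(-p)$, where $\mathcal G$ is the full propagator. Pairing sets in at the temperature $T_0$ where $\Phi=-(u+W)K\Phi$ has a nonzero solution. The term $u$ has rank one, so this condition is $1/u+\int K(1+WK)^{-1}1=0$, or

$$
\frac1u+\int K-\iint KWK+\iiint KWKWK-\dots=0 . \tag{7}
$$

Each factor $K$ produces at most one Cooper logarithm,

$$
\ell=\ln\frac{2e^\gamma\varepsilon_F}{\pi T}\simeq-\frac1g ,
$$

whose coefficient is the Fermi-surface average, at zero frequency, of the rest of the integrand. Since $W=O(g^2)$, the term with $j$ factors of $W$ is $O(g^{j-1})$. The four terms displayed in Eq. (7) therefore suffice through order $g$.

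They involve three constants. The first describes the quasiparticle residue $Z$ and effective mass $M^*$:

$$
\int K=\lambda+Z^2\frac{M^*}{M}\,\ell+O(g^2),\qquad Z^2\frac{M^*}{M}=1+sg^2+O(g^3). \tag{8}
$$

The second describes the frequency and momentum dependence of the screening:

$$
\int_pG(p)G(-p)\,\langle\chi(p+k)\rangle=\ell+A . \tag{9}
$$

Here and below, $\langle\cdots\rangle$ averages the external momenta over the Fermi circle at zero frequency.

The third constant comes from $\langle W\rangle$. With $\theta$ the angle between $\mathbf k$ and $\mathbf k'$, define

$$
B_f^{(l)}=\Big\langle\cos l\theta\int_PG(P+k)G(P+k')f(P)\Big\rangle,\qquad f=\chi,\ c . \tag{10}
$$

After a shift of the loop variable, Eq. (6) gives $\langle\Gamma_x\rangle=1+2B_c^{(0)}-2\lambda$ and $\langle\Gamma_d\rangle=1+2B_\chi^{(0)}$. The cutoff cancels against $u^2=g^2+2\lambda g^3+\dots$, leaving

$$
\langle W\rangle=g^2+wg^3+O(g^4),\qquad w=2+2B_\chi^{(0)}+2B_c^{(0)} . \tag{11}
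$$

Equation (7) now reads

$$
\frac1g+(1+sg^2)\ell-(g^2+wg^3)\ell^2-2Ag^2\ell+g^4\ell^3=O(g^2). \tag{12}
$$

We insert $\ell=-1/g+1+\kappa g$. The terms of order $1/g$ and $g^0$ cancel, which reproduces the GMB result. The terms of order $g$ give

$$
\kappa=s+w-1-2A . \tag{13}
$$

The integrals become tractable when the external momenta are averaged *before* the loop is integrated. Each averaged propagator then contains the same square root as the two bubbles. In the Supplemental Material we obtain

$$
A=-\ln2,\qquad B_\chi^{(0)}=B_c^{(0)}=\ln2-1,\qquad Z=1-g^2\ln2+O(g^3), \tag{14}
$$

$$
\frac{M^*}{M}=1+\frac{g^2}{2}+\Big(\ln2-\frac12\Big)g^3+O(g^4). \tag{15}
$$

Hence $s=\frac12-2\ln2$ and $w=4\ln2-2$, so that $\kappa=4\ln2-\frac52$ and

$$
\frac{T_0}{T_F}=\frac{2e^\gamma}{\pi}\exp\Big[-\eta-1+\frac\kappa\eta+O(\eta^{-2})\Big]. \tag{16}
$$

Each of the four terms in Eq. (13) is larger in magnitude than their sum. A calculation that keeps only some of them can therefore give the wrong sign.

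*Transition temperature and phase diagram.* — Long-wavelength thermal fluctuations place the BKT transition below $T_0$. They are described by the Ginzburg-Landau functional

$$
\mathcal F=N_0\int d^2r\,\Big[\tau|\Delta|^2+\xi_0^2|\nabla\Delta|^2+\frac b2|\Delta|^4\Big],
$$

where, to leading order, $\tau=\ln(T/T_0)$, $b=7\zeta(3)/(8\pi^2T_0^2)$ and $\xi_0^2=bv_F^2/4$. Rescaling the field gives

$$
\frac{\mathcal F}{T}=\int d^2r\,\Big[|\nabla\psi|^2+\frac{\tau}{\xi_0^2}|\psi|^2+\frac{\mathcal U}{2}|\psi|^4\Big],\qquad \mathcal U\xi_0^2=\frac{4\pi T_0}{T_F}.
$$

With a cutoff $q_{\max}$, the BKT point of this classical theory lies at $\tau/\xi_0^2=-(\mathcal U/2\pi)\ln(\text{const}\times q_{\max}^2/\mathcal U)$ [14]. Taking $q_{\max}\sim1/\xi_0$ gives the known fluctuation shift [15],

$$
\frac{T_0-T_c}{T_0}\simeq\frac{2T_0}{T_F}\ln\frac{T_F}{T_0}=O(\eta e^{-\eta}), \tag{17}
$$

to leading logarithmic accuracy. This is smaller than every power of $1/\eta$. Thus $T_c$ and $T_0$ have the same expansion, and Eq. (1) follows.

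The two corrections act in opposite directions. At $\eta=3$, $5$ and $8$, the new term raises $T_c$ by $9.5\%$, $5.6\%$ and $3.5\%$, while Eq. (17) lowers it by about $17\%$, $3.5\%$ and $0.3\%$. The new term is the larger of the two for $\eta\gtrsim4.2$.

For a trapped cloud, the useful phase boundary is the critical chemical potential at given $\beta\varepsilon_B$, with $\beta=1/k_BT$ [4]. We solve Eq. (1) for $\beta\varepsilon_F$ and use the Hartree result $\mu=\varepsilon_F[1-1/\eta+O(\eta^{-2})]$. This yields

$$
(\beta\mu)_c=\frac{\pi^2e^{2-2\gamma}}{2\beta\varepsilon_B}\exp\Big[-\frac{8\ln2-4}{L}+O(L^{-2})\Big],\qquad L=\ln\frac{\pi e^{1-\gamma}}{\beta\varepsilon_B}, \tag{18}
$$

because $\eta=L+O(1/L)$ and $1+2\kappa=8\ln2-4$. A mean-field gap equation places the onset of pairing at $\beta\mu=\pi^2e^{-2\gamma}/(2\beta\varepsilon_B)$, which is too small by a factor tending to $e^2$. Equation (18) applies for $L\gg1$. At $\beta\varepsilon_B=0.5$, the value used for illustration in Ref. [4], $L\simeq2.3$ and the expansion is not quantitative.

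*Superfluid density and critical velocity.* — Below the transition, anomalous propagators change $W$ and the normal self-energy only by powers of $\Delta/\varepsilon_F$, up to logarithms. Equation (12) therefore holds with $\ell$ replaced by the Cooper logarithm of the gapped quasiparticles. At $T=0$ this logarithm is $\ln(2\varepsilon_F/\Delta_0)$, where $\Delta_0$ is the excitation gap.

The Landau critical velocity at $T=0$ is set by pair breaking, $v_L=\Delta_0/\hbar k_F$. We obtain

$$
\frac{v_L}{v_F}=\frac{\Delta_0}{2\varepsilon_F}=\exp\Big[-\eta-1+\frac{4\ln2-\frac52}{\eta}+O(\eta^{-2})\Big], \tag{19}
$$

with $v_F=\hbar k_F/M$.

At finite temperature outside the critical region, the gap $\Delta(T)$ has the BCS form with the scale $T_0$. Leggett's theory of a Galilean-invariant superfluid Fermi liquid [16] then gives

$$
\frac{n_s}{n}=\frac{1-Y}{1+(M^*/M-1)\,Y},\qquad Y=\int_{-\infty}^{\infty}\frac{d\xi}{4T}\,\mathrm{sech}^2\frac{\sqrt{\xi^2+\Delta(T)^2}}{2T}.
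$$

Inserting Eq. (15), we find at fixed $T/T_c<1$

$$
\frac{n_s}{n}=(1-Y)\left\{1-Y\Big[\frac1{2\eta^2}-\frac{\ln2-\frac12}{\eta^3}\Big]+O(\eta^{-4})\right\}. \tag{20}
$$

The $\eta^{-2}$ term follows from the known second-order mass [17]. Kane has recently calculated the same-spin Landau function to third order and the opposite-spin function to second order [18], and his work overlaps with part of our mass calculation. The $\eta^{-3}$ term requires both functions at third order and appears to be new.

*Conclusions.* — We have obtained in closed form the first correction to the GMB transition temperature, gap and critical velocity of the 2D Fermi gas. We have also obtained the critical chemical potential to the same order and the superfluid density through $\eta^{-3}$. Any theory that is accurate at weak coupling must reproduce these coefficients. They concern the BCS side of a strictly 2D zero-range gas and do not replace simulations in the crossover. We have not calculated the velocity jump inside the critical region. The next steps toward experimental couplings are the $\eta^{-2}$ term in Eq. (1) and the terms beyond the leading logarithm in Eq. (17).

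## Supplemental Material: Details of the two-loop calculation

*Third-order vertex.* — Write $\Gamma\equiv\Gamma_{\uparrow\downarrow}$. Spin-rotation symmetry gives

$$
\Gamma_{\uparrow\uparrow}=\Gamma_{\downarrow\downarrow}=\Gamma(p_1,p_2;p_3,p_4)-\Gamma(p_1,p_2;p_4,p_3)=u^2[\chi(p_1-p_4)-\chi(p_1-p_3)]+O(u^3).
$$

Fully irreducible diagrams, other than the bare vertex, begin at fourth order. Each third-order diagram is therefore reducible in exactly one channel. With $q$ defined as in Eq. (6), the three reducible parts are

$$
\begin{aligned}
&-\int_pI_{pp}\,G(p)G(q-p)\,\Gamma(p,q-p;p_3,p_4),\\
&-\int_pI_{x}\,G(p)G(p+q)\,\Gamma(p+q,p_2;p_3,p),\\
&+\sum_\sigma\int_pI_d^{\uparrow\sigma}\,G(p)G(p+q)\,\Gamma_{\sigma\downarrow}(p+q,p_2;p,p_4).
\end{aligned}
$$

To the order needed, the irreducible vertices are

$$
I_{pp}=u+u^2\chi(p-p_2),\qquad I_x=u-u^2C(p+p_1),\qquad I_d^{\uparrow\downarrow}=u,\qquad I_d^{\uparrow\uparrow}=u^2\chi(p-p_3).
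$$

Collecting the terms of order $u^3$, and substituting $p\to q-p$ in the first line, gives Eq. (6). Self-energy insertions at this order are Hartree constants, already absorbed in $\mu$.

*Coordinates and bubbles.* — For a loop variable with frequency $\Omega$ and momentum of magnitude $P$, set

$$
z=x+iy=\frac P2-\frac{i\Omega}{P}=\cosh(\alpha+i\phi),\qquad S=\sqrt{z^2-1}=\sinh(\alpha+i\phi),
$$

with $\alpha>0$ and $|\phi|<\pi/2$. Also let $r=e^{-2\alpha}$ and $t=e^{-2i\phi}$. For isotropic integrands,

$$
\int_P=\frac1\pi\int P^2\,dx\,dy=\frac1\pi\int P^2|S|^2\,d\alpha\,d\phi . \tag{S1}
$$

If $\mathbf k$ lies on the Fermi circle at angle $\theta'$ to $\mathbf P$, then $G(P+k)=-1/[P(z+\cos\theta')]$. For $l\ge0$ it follows that

$$
F_l\equiv\langle G\cos l\theta'\rangle=-\frac{(-e^{-\alpha-i\phi})^l}{PS},\qquad 
\langle G^2\rangle=\frac{z}{P^2S^3},\qquad
\langle|G|^2\rangle=-\frac{\mathrm{Im}F_0}{\Omega}=\frac{\coth\alpha}{P^2|S|^2}. \tag{S2}
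$$

The particle-hole bubble is the 2D Lindhard function,

$$
\chi=\frac2P\,\mathrm{Re}\int_0^1\frac{p\,dp}{\sqrt{z^2-p^2}}=\frac{\mathrm{Re}(z-S)}{x}=1-\tanh\alpha=\frac{2r}{1+r}. \tag{S3}
$$

For the particle-particle bubble, define $\nu=z-x$ and $D=P^2/4-1-i\Omega=S^2-\nu^2$. The vacuum part of $C$ is $\lambda-\frac12\ln D$. Pauli blocking subtracts

$$
\int_0^1\frac{d(p^2)}{\sqrt{(p^2+D-x^2)^2+4Dx^2}}=\ln\frac{x(S+\nu)}{D}.
$$

Therefore

$$
c=-\ln x+\frac12\ln\frac{S-\nu}{S+\nu}. \tag{S4}
$$

*Integrals containing $\chi$.* — In Eq. (9), the Matsubara sum may be replaced by an integral over $|\Omega|>\omega_0=\pi T/2e^\gamma$. This reproduces the sum of the $1/|\Omega|$ singularity, and the remainder is integrable. In our units $\ell=-\ln2\omega_0$.

Since $|\Omega|=\frac12\sinh2\alpha\,|\sin2\phi|$, the restriction becomes $\alpha>\alpha_0\simeq\omega_0/|\sin2\phi|$. Equations (S1)–(S3) then give, as $\omega_0\to0$,

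$$
\ell+A=\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\pi}\int_{\alpha_0}^\infty(\coth\alpha-1)\,d\alpha
=\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\pi}\ln\frac{|\sin2\phi|}{2\omega_0}=\ell-\ln2 . \tag{S5}
$$

Next, $B_f^{(l)}=\int_PF_l^2f$ and $\bar S/S=(t-r)/(1-rt)$, so

$$
B_\chi^{(l)}=\int_0^1\frac{dr}{1+r}\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\pi}\,\frac{t-r}{1-rt}\,(rt)^l .
$$

The variable $t$ runs once around the unit circle, and the integrand is analytic inside it. The $\phi$ average is thus the value at $t=0$, giving

$$
B_\chi^{(0)}=-\int_0^1\frac{r\,dr}{1+r}=\ln2-1,\qquad B_\chi^{(1)}=0 . \tag{S6}
$$

The second-order self-energy is $\Sigma(k)=g^2\int_PG(k+P)\chi(P)$. The angular average of $G$ jumps when its frequency changes sign, so that $\partial_{i\omega}G=-G^2-2\pi\delta(\Omega)\delta(\xi)$. The delta functions select the static value $\chi=1$. Hence

$$
Z^{-1}=1-\partial_{i\omega}\Sigma=1+g^2\Big[1+\int_P\langle G^2\rangle\chi\Big].
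$$

By Eq. (S2), the last integrand differs from that of $B^{(0)}_\chi$ by the factor $z/S=(1+rt)/(1-rt)$. This factor is analytic in the unit disk and equals one at $t=0$. The integral is again $\ln2-1$, and $Z^{-1}=1+g^2\ln2$.

*Integrals containing $c$.* — We need

$$
B_c^{(l)}=\frac1\pi\int_0^\infty dx\int_{-\infty}^\infty dy\;\frac{c\,(z-S)^{2l}}{z^2-1}.
$$

At fixed $x$, we fold the two halves of the $y$ contour onto the real axis $z>x$. This turns $\int dy\,(\cdots)$ into $2\int_x^\infty dz\,\mathrm{Im}(\cdots)$, evaluated at $z+i0$. For $x>1$ the integrand is real there, and the contribution vanishes.

For $x<1$, put $\rho=\sqrt{1-z^2}$ and $z_0=(1+x^2)/2x$. Equation (S4) gives

$$
\begin{cases}
c=-\ln x+i\arctan[(z-x)/\rho], & x<z<1,\\
\mathrm{Im}\,c=\pi/2, & 1<z<z_0,\\
\mathrm{Im}\,c=0, & z>z_0 .
\end{cases}
$$

The pole at $z=1$ contributes $\int_0^1\ln x\,dx=-1$ for every $l$.

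In the remaining principal value, we exclude $|z-1|<\epsilon$ and integrate over $x$ first. The limit $\epsilon\to0$ commutes with the $x$ integral because the truncated $z$ integral is bounded by a constant times $1+|\ln x|+|\ln(1-x)|$.

For $z<1$ we use

$$
h(z)\equiv\int_0^z\arctan\frac{z-x}{\rho}\,dx=z\arcsin z+\rho\ln\rho,\qquad -\int_0^z\ln x\,dx=z(1-\ln z).
$$

For $z=\cosh\alpha>1$, the condition $z<z_0$ means $x<e^{-\alpha}$.

For $l=0$, write $z=\sin\varphi$ below the pole and let $\delta=\sqrt{2\epsilon}\to0$. Then

$$
B_c^{(0)}=-1-\frac2\pi\int_0^{\pi/2-\delta}(\varphi\tan\varphi+\ln\cos\varphi)\,d\varphi+\int_\delta^\infty\frac{e^{-\alpha}}{\sinh\alpha}\,d\alpha .
$$

Integrating by parts and using $\int_0^{\pi/2}\ln\cos\varphi\,d\varphi=-\frac\pi2\ln2$, we find that the first integral is $-\frac\pi2\ln\delta-\pi\ln2$. The second is $-\ln2\delta$. Thus

$$
B_c^{(0)}=-1+(\ln\delta+2\ln2)-\ln2\delta=\ln2-1 . \tag{S7}
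$$

For $l=1$, we have $(z-S)^2=1-2\rho^2-2iz\rho$ below the pole and $(z-S)^2=e^{-2\alpha}$ above it. Subtracting the $l=0$ expression removes the singularity:

$$
B_c^{(1)}-B_c^{(0)}=\frac4\pi\int_0^1\Big[h(z)+\frac{z^2(1-\ln z)}{\rho}\Big]dz-2\int_0^\infty e^{-2\alpha}d\alpha .
$$

The two logarithmic terms cancel under $z\leftrightarrow\rho$. The remaining integrals are $\int_0^1z\arcsin z\,dz=\pi/8$ and $\int_0^1z^2dz/\rho=\pi/4$. The difference is therefore $\frac32-1$, and

$$
B_c^{(1)}=\ln2-\tfrac12 . \tag{S8}
$$

*Effective mass.* — Landau's relation for a Galilean-invariant liquid is

$$
\frac{M^*}{M}-1=Z^2\frac{M^*}{M}\Big\langle\cos\theta\,\big[2\Gamma(k,k';k,k')-\Gamma(k,k';k',k)\big]\Big\rangle ,
$$

where the momentum transfer is sent to zero before the energy transfer. The average starts at order $g^2$, so the prefactor $Z^2M^*/M$ matters only at order $g^4$.

At second order, the only anisotropic term is $-c(k+k')$, where

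$$
-c(k+k')=\ln|\cos(\theta/2)|=-\ln2+\sum_{n\ge1}\frac{(-1)^{n+1}}{n}\cos n\theta .
$$

It contributes $g^2/2$. At third order, the term $2\lambda c$ in $C^2$ cancels against the expansion of $u^2$, and four contributions remain.

1. The term $c^2$ in $\Gamma_{pp}$ has net weight $2-1=1$. The Fourier series gives
$$\langle c^2\cos\theta\rangle=-\ln2-\tfrac12\sum_{n\ge1}\frac1{n(n+1)}=-\ln2-\tfrac12 .$$

2. The rest of $\Gamma_{pp}$ is $-2\int_PG(k+P)G(k'-P)\chi(P)$, also with weight one. Its first harmonic is
$$2\int_P|F_1|^2\chi=2\int_0^1\frac{r\,dr}{1+r}=2-2\ln2 .$$

3. The term $\Gamma_x$ is anisotropic only for $(p_3,p_4)=(k,k')$, where it has weight two. It gives $4B_c^{(1)}=4\ln2-2$.

4. The term $\Gamma_d$ is anisotropic only for $(p_3,p_4)=(k',k)$, where it has weight $-1$. It gives $-2B_\chi^{(1)}=0$.

The sum is $\ln2-\frac12$, which establishes Eq. (15).

*Checks.* — The second-order values of $M^*$ and $Z$ agree with Refs. [17,19]. Replacing $\chi$ by one in Eq. (S5) and restricting to $P<\Lambda$ returns the free Cooper loop $\ell+\lambda$, which tests the measure and the infrared cutoff. The cancellation of $\lambda$ in Eq. (11) tests the sign and weight of the terms containing $C$.

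The remaining weights in Eq. (6) can be tested on the symmetric Anderson model, where $G(-p)=-G(p)$ and $C=\chi$. Normalize $\chi(0)=1$ and let $X=\int G^2\chi$. Our formulas give $Z^{-1}=1+u^2(1+X)$ and $\Gamma(0)=u+u^3(3+6X)$. The known result $Z^{-1}=1+(3-\pi^2/4)u^2$ fixes $X=2-\pi^2/4$. The cubic coefficient of $\Gamma(0)$ is then $15-3\pi^2/2$, which is the known exact value [20].
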